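\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\x}{\mathbf x}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Logarithmic singularities of fermion nodes]{Logarithmic Singularities of Fermion Nodes and Failure of the Strong Nodal Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the nodal set of a Coulombic wave function near a point where two electrons of equal spin meet one of opposite spin. If the wave function vanishes there to first order only, then the nodal surface contains a term $r^3\log r$ with an explicit non-zero coefficient. Such points are shown to exist for every ground state of every atom with $3\le N\le Z$ electrons, once the nuclear charge $Z$ exceeds an absolute constant. No polynomial, and no analytic function, of the coordinates and interparticle distances can therefore describe the nodes of these states. This disproves the strong nodal conjecture of Bressanini, Ceperley and Reynolds, and shows that all such trial functions have a positive fixed-node error. Without any restriction on the charges, we prove that spin-factorized nodes are never exact, nor are those of finite plane-wave expansions for periodic systems.
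\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let
\begin{equation}\label{H}
 H=\sum_{j=1}^N\Big(-\Delta_j-\frac{Z}{|x_j|}\Big)+\sum_{1\le i<j\le N}\frac1{|x_i-x_j|}
\end{equation}
be the Hamiltonian of an atom with $N\le Z$ electrons, acting on $\bigwedge^NL^2(\R^3;\C^2)$. The bottom $E$ of its spectrum is an isolated eigenvalue of finite multiplicity \cite{Zh}. Since $H$ does not act on spin, we may assign spin up to $N_\up$ of the electrons and spin down to the other $N_\dn\le N_\up$. A function of $\x=(x_1,\dots,x_N)\in\R^{3N}$ will be called \emph{antisymmetric} if it is so within each of the two groups. A \emph{ground state} is a real antisymmetric $\psi\in W^{2,2}(\R^{3N})\setminus\{0\}$ with $H\psi=E\psi$. It is locally Lipschitz \cite{Ka}, and real analytic where the potential is. Its nodal set is
\[
 \mathcal Z(\psi)=\{\x:\psi(\x)=0\}.
\]

The interest in this set comes from quantum Monte Carlo calculations. The fixed-node method \cite{An,CJL} avoids the fermionic sign problem by taking the signs from an antisymmetric trial function $\Phi$. Put
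\begin{equation}\label{FN}
 E_\Phi=\inf\{\langle f,Hf\rangle:\ f\in W^{1,2}\text{ antisymmetric},\ \|f\|=1,\ f\Phi\ge0\}.
\end{equation}
(Requiring also that $f=0$ on $\mathcal Z(\Phi)$ can only increase this number.) The \emph{fixed-node error} $E_\Phi-E$ is zero if $\Phi$ has the signs of a ground state. A formula for the nodes would thus remove the one uncontrolled approximation of the method. See \cite{Ce} for the general properties of fermion nodes, and \cite{Pf,To} for trial functions in current use.

For some states such a formula is dictated by symmetry. The lowest triplet of helium has the nodal set $|x_1|=|x_2|$, and the lowest ${}^4S(p^3)$ state of three electrons has the nodal set $\det(x_1,x_2,x_3)=0$; see \cite{BMDW,LB}. On the basis of the first example and of computations for lithium and beryllium, Bressanini, Ceperley and Reynolds \cite[Section 1.4]{BCR} formulated the \textbf{strong nodal conjecture}: the exact wave function has the form
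\begin{equation}\label{conj}
 \psi=\Phi\,e^{f},\qquad \Phi\text{ an antisymmetric polynomial},\quad f\text{ symmetric}.
\end{equation}
As the example of helium shows, distances must be admitted as variables of the polynomial. For lithium the candidate $\Phi=|x_1|-|x_2|$ reproduced the exact energy within the statistical error. White and Stillinger \cite{WS} had argued from perturbation theory that this node is not exact, and polynomials of higher degree were left as a possibility in \cite{BCR}. We know of no earlier proof that \eqref{conj} fails for an atomic ground state.

It is not enough to know that $\psi$ is singular, because $f$ is arbitrary. Kato's cusps, and the leading logarithm of Fock \cite{Fo} at a nucleus, can be collected in an explicit positive factor, with a $C^{1,1}$ quotient \cite{F05}. One has to find a singularity which moves the nodes and which cannot be expressed by distances. One also has to show that it is present in the actual eigenfunction.

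If $N_\up\ge2$ and $N_\dn\ge1$, we number the electrons so that $1$ and $2$ have spin up and $3$ has spin down. Let $\mathcal T$ be the set of configurations in which $x_1=x_2=x_3$, while $0,x_3,x_4,\dots,x_N$ are distinct. We call $\Phi$ \emph{distance-analytic} at $p\in\mathcal T$ if, near $p$,
\[
 \Phi(\x)=\widetilde\Phi\big(\x,(|x_i-x_j|)_{i<j}\big)
\]
with $\widetilde\Phi$ real analytic near the point corresponding to $p$. All polynomials in the coordinates, the $|x_j|$ and the $|x_i-x_j|$ have this property.

Our main theorem disproves the conjecture for every $N\ge3$, and for all heavy neutral atoms.

\begin{thm}\label{thm:main}
There is a constant $Z_0$ such that the following holds for $Z\ge Z_0$ and $3\le N\le Z$.

Every ground state $\psi$ of \eqref{H} has $N_\dn\ge1$, and there is a non-empty, relatively open set of points $p\in\mathcal T$ with the property
\begin{equation}\label{prop}
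 \begin{gathered}
 \text{if $\Phi$ is distance-analytic at $p$ and vanishes on $\mathcal Z(\psi)$ near $p$,}\\
 \text{then $\Phi$ vanishes identically near $p$.}
 \end{gathered}
\end{equation}
In particular, $\psi$ has no representation \eqref{conj}.

Moreover, $E_\Phi>E$ for every continuous trial function $\Phi$ which has a nowhere dense zero set and is distance-analytic on a dense subset of $\mathcal T$.
\end{thm}

\begin{remark}
\begin{enumerate}
\item[(i)] The last statement covers finite sums of Slater determinants of Gaussian or Slater-type orbitals, Hylleraas expansions, and backflow transformations analytic in the distances. It also covers neural networks with analytic activation functions whose inputs are coordinates and distances, as in \cite{Pf}. The number of parameters is arbitrary, and a positive Jastrow factor has no effect on \eqref{FN}.
\item[(ii)] The condition $N\ge3$ is necessary, since the ground state has no nodes for $N\le2$.
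\end{enumerate}
\end{remark}

Theorem~\ref{thm:main} rests on a local expansion, which applies equally to molecules, solids and excited states. We use the Jacobi coordinates
\[
 \xi=\frac{x_1-x_2}{\sqrt2},\qquad \eta=\frac{x_1+x_2-2x_3}{\sqrt6},
\]
and set
\begin{equation}\label{Y}
 Y(\x)=(|\xi|^2-3|\eta|^2)\,\xi+4(\xi\cdot\eta)\,\eta,\qquad
 \kappa=\frac{3(4\pi-7\sqrt3)}{160\pi}>0 .
\end{equation}

\begin{thm}\label{thm:log}
Let $p\in\R^{3N}$ be a point with $x_1=x_2=x_3$. Suppose that, near $p$, the real function $\psi\in W^{1,2}$ is odd under $x_1\leftrightarrow x_2$ and satisfies
\begin{equation}\label{loc}
 \Delta\psi=(V+W)\psi,\qquad V=\sum_{1\le i<j\le3}\frac1{|x_i-x_j|},
\end{equation}
with $W$ Lipschitz. Then there are $c\in\R^3$ and a locally Lipschitz function $\psi_2$, positively homogeneous of degree two, such that
\begin{equation}\label{exp}
 \psi(p+\x)=c\cdot\xi+\psi_2(\x)+\kappa\,\big(c\cdot Y(\x)\big)\log|\x|+O(|\x|^3).
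\end{equation}
The vector $c$ depends continuously on $p$. If $c\ne0$, then \eqref{prop} holds.
\end{thm}

\begin{remark}
\begin{enumerate}
\item[(i)] On the tangent plane $c\cdot\xi=0$ of the nodal set, $c\cdot Y$ equals $4(\xi\cdot\eta)(c\cdot\eta)$. This is why the logarithm cannot be absorbed in a positive factor.
\item[(ii)] Logarithms at the coalescence of three electrons were found earlier by perturbation theory for electrons in a harmonic well \cite{WS,LBG}. Here we need the expansion for an arbitrary exact solution, with a remainder estimate.
\item[(iii)] We have not computed $Z_0$. For a given light atom, such as neutral lithium, we obtain \eqref{prop} only under the condition $c\neq0$.
\end{enumerate}
\end{remark}

For two standard classes of trial functions no such condition is needed. Consider
\begin{equation}\label{Hgen}
 \sum_{j=1}^N\big(-\Delta_j+v(x_j)\big)+\sum_{i<j}w(x_i-x_j),
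\end{equation}
where the $x_j$ lie in $\R^3$ or in a flat three-dimensional torus. We assume that $v$ is real analytic apart from Coulomb singularities at finitely many nuclei. We also assume that $w$ is even and real analytic away from $0$, and that $w(x)-1/|x|$ is real analytic near $0$.

\begin{thm}\label{thm:all}
Let $N\ge3$, and let $\psi$ be a real antisymmetric eigenfunction of \eqref{Hgen}. Then $\psi\Phi$ takes both signs in each of the following cases.
\begin{enumerate}
\item[(i)] $N_\dn\ge1$ and $\Phi=\Phi_\up\Phi_\dn$. Here each factor is a non-zero real antisymmetric function of the electrons of one spin, analytic where these avoid each other and the nuclei.
\item[(ii)] The electrons move on a torus, and $\Phi$ is a non-zero real trigonometric polynomial.
\end{enumerate}
\end{thm}

\begin{remark}
These trial functions therefore have a positive fixed-node error whenever the ground state energy is a discrete eigenvalue. Case (i) includes the Hartree--Fock determinants with real orbitals and both spins present. Case (ii) includes all finite real expansions in plane-wave determinants for the electron gas, at any density.

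Case (i) also confirms the conclusion of \cite{WS}: the ground state of lithium does not vanish identically on $|x_1|=|x_2|$. If it did, $\operatorname{sgn}(|x_1|-|x_2|)\,|\psi|$ would be a ground state too.
\end{remark}

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take Theorem~\ref{thm:log} for granted; its proof below is independent. What is needed is the following non-vanishing statement.

\begin{lemma}\label{lem:contact}
There is $Z_0$ such that, for $Z\ge Z_0$ and $3\le N\le Z$, every ground state $\psi$ has $N_\dn\ge1$, and there is a point $p\in\mathcal T$ at which $\psi(p+\x)$ is not $o(|\x|)$.
\end{lemma}

We first draw the conclusions. Near any $p\in\mathcal T$ the eigenvalue equation has the form \eqref{loc}. By the lemma and the continuity of $c$, the set of $p\in\mathcal T$ with $c\ne0$ is non-empty and open. Theorem~\ref{thm:log} gives \eqref{prop} on this set. A representation \eqref{conj} would now force $\psi\equiv0$ near $p$, contrary to \eqref{exp}.

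Suppose that $E_\Phi=E$. As $E$ is isolated and of finite multiplicity, a minimizing sequence in \eqref{FN} has a subsequence converging in $L^2$ to a ground state $\psi$, and $\psi\Phi\ge0$. Choose $p\in\mathcal T$ with $c\ne0$ at which $\Phi$ is distance-analytic. Near $p$, $\psi$ is a positive function times a $C^1$ function with non-zero gradient; see \eqref{phi} below. So $\psi$ changes sign at each of its zeros there, and $\Phi$ must vanish at all of them. This contradicts \eqref{prop}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contact}]
The innermost shells of a heavy atom are almost hydrogenic. For the density this is the strong Scott conjecture, proved in \cite{ILS}. We need a version for a three-particle amplitude and its gradient. Following the treatment of the density in \cite{HHS,F07}, we integrate out the remaining electrons, obtain an inhomogeneous Schr\"odinger equation, and remove its singularities by an exponential factor.

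Assume that the lemma fails along a sequence with $Z\to\infty$. After passing to a subsequence, either $N\to\infty$ or $(N_\up,N_\dn)$ is constant. Constants $C$ are uniform along the sequence. We rescale lengths by $Z$ and energies by $Z^2$, so that the Hamiltonian of $n$ electrons becomes
\[
 H_n=\sum_{j=1}^nh_j+\frac1Z\sum_{i<j}\frac1{|x_i-x_j|},\qquad h=-\Delta-\frac1{|x|}.
\]
Let $E_n$ be the bottom of its fermionic spectrum, which is non-increasing in $n$, with $E_0=0$. Let $\Psi\in\bigwedge^NL^2(\R^3;\C^2)$ be the normalized state determined by $\psi$, and let $\rho$ be its density.

Filling hydrogenic shells gives $\sum_{j\le N}(-\frac12\Delta_j-|x_j|^{-1})\ge-CN^{1/3}$. Hence $|E_N|$ and $\|\nabla\Psi\|^2$ are at most $CN^{1/3}$, and Hardy's inequality yields
\begin{equation}\label{hardy}
 \sup_{x}\int\frac{\rho(y)}{|x-y|^2}\,dy\le CN^{1/3}.
\end{equation}
The small parameter will be $\delta=N^{2/3}/Z$. Note that
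\begin{equation}\label{small}
 \delta N^{3/10}\le Z^{-1/30}.
\end{equation}

Write $a$, $a^*$ for the annihilation and creation operators. For $X=(x_1,x_2,x_3)$ define the $(N-3)$-electron vector
\[
 \Psi_X=a(x_3,\dn)\,a(x_2,\up)\,a(x_1,\up)\,\Psi .
\]
It satisfies
\begin{equation}\label{vec}
 (H_3+U_X+H_{N-3}-E_N)\Psi_X=0,\qquad U_X=\frac1Z\sum_{i\le3<j}\frac1{|x_i-x_j|},
\end{equation}
where $H_3$ acts on $X$. Fix open balls $\Omega\Subset\Omega'\Subset\R^3\setminus\{0\}$.

\smallskip
\emph{Step 1: A bound on $\Psi_X$.} Take $0\le\chi\in C_0^\infty(\R^3)$ with $\chi=1$ on $\Omega'$ and $|\nabla\chi|^2\le C\chi$, and put $F=\sum_j\chi(x_j)$. The Lieb--Thirring inequality \cite{LT} gives $\sum_j(-\frac12\Delta_j-M\chi(x_j))\ge-CM^{5/2}$ for $M>0$. With $M=N^{2/15}$ we obtain
\[
 H_N-E_N\ge N^{2/15}F-CN^{1/3}.
\]
Denote expectations in $\Psi$ by $\langle\cdot\rangle$. The identity $\langle F\Psi,(H_N-E_N)F\Psi\rangle=\langle|\nabla F|^2\rangle$ then shows that
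\[
 N^{2/15}\langle F^3\rangle\le CN^{1/3}\langle F^2\rangle+C\langle F\rangle .
\]
By H\"older's inequality,
\begin{equation}\label{third}
 \langle F^3\rangle\le CN^{3/5}.
\end{equation}
Thus $u(X)=\|\Psi_X\|$ has norm at most $CN^{3/10}$ in $L^2((\Omega')^3)$.

In \eqref{vec} the repulsive terms and $H_{N-3}-E_N$ are non-negative. So $u$ obeys the Schr\"odinger inequality $-\Delta u\le\sum_{j\le3}|x_j|^{-1}u$ in the weak sense, as in \cite{HH}. The local bound for subsolutions \cite[Theorem 8.17]{GT} gives
\begin{equation}\label{sup}
 \|\Psi_X\|\le CN^{3/10},\qquad X\in\Omega^3 .
\end{equation}

\smallskip
\emph{Step 2: Integrating out $N-3$ electrons.} Let $\varphi_0>0$ be the normalized ground state of $h$. We claim that, along a subsequence, there are $(N-3)$-electron vectors $\Xi$ and bounded real numbers $e$ such that
\begin{equation}\label{quasi}
 \|(H_{N-3}-E_N+e)\Xi\|+\sup_X\|U_X\Xi\|\le C\delta,
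\end{equation}
and such that $f(X)=\langle\Xi,\Psi_X\rangle$ converges in $L^2(\Omega^3)$ to
\begin{equation}\label{f0}
 f_0(X)=\big(\varphi_0(x_1)\varphi(x_2)-\varphi(x_1)\varphi_0(x_2)\big)\varphi_0(x_3).
\end{equation}
Here $\varphi\ne0$ is orthogonal to $\varphi_0$ and real analytic on $\R^3\setminus\{0\}$.

Suppose first that $(N_\up,N_\dn)$ is constant. The repulsion is then a relatively bounded perturbation with coupling $1/Z$, so a subsequence of $\Psi$ converges in $L^2$ to a ground state of $\sum_jh_j$. Expand the limit in Slater determinants of hydrogenic eigenfunctions. Each determinant that occurs contains $\varphi_0\up$ and $\varphi_0\dn$, and a further orbital of spin up because $N_\up\ge2$. Delete three such orbitals from one of these determinants, and call the result $\Xi$. Then $f$ has a limit of the form \eqref{f0}. Moreover \eqref{quasi} holds, since $\Xi$ is a fixed eigenvector of $\sum_jh_j$.

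Now suppose that $N\to\infty$. Let $g$ be a normalized spin orbital with $hg=\varepsilon g$, and put $g_y=g/|\cdot-y|$. For $\mathbb H=\bigoplus_nH_n$ we have
\[
 [\mathbb H,a^*(g)]=\varepsilon a^*(g)+K,\qquad K=-\frac1Z\int a^*(y)\,a^*(g_y)\,a(y)\,dy,
\]
where the integral includes the sum over spin. Let $\Theta$ be a vector with at most $N$ particles whose density is at most $\rho$. Pair $K\Theta$ or $K^*\Theta$ with a unit vector, and use $\|a(g_y)\|=\|g_y\|$, the Cauchy--Schwarz inequality and \eqref{hardy}. This gives
\begin{equation}\label{comm}
 \|K\Theta\|+\|K^*\Theta\|\le\frac{2\sqrt{N+1}}Z\Big(\int\|g_y\|^2\rho(y)\,dy\Big)^{1/2}\le C\delta .
\end{equation}

Next, the sum of the $N+1$ copies of $H_N$ obtained by omitting one of $N+1$ electrons is at most $NH_{N+1}$. Therefore $E_{N+1}\ge(1+1/N)E_N\ge E_N-CN^{-2/3}$. Since $\varepsilon<0$, it follows that $H_{N+1}-E_N-\varepsilon\ge|\varepsilon|/2$ for large $N$. But $(H_{N+1}-E_N-\varepsilon)a^*(g)\Psi=K\Psi$, and so
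\begin{equation}\label{hole}
 \|a^*(g)\Psi\|\le C\delta .
\end{equation}

Let $\varphi$ be the normalized $2s$ orbital. Let $a_1,a_2,a_3$ annihilate $\varphi_0\up$, $\varphi\up$, $\varphi_0\dn$, let $e$ be the sum of the three eigenvalues, and set $\Xi=a_3a_2a_1\Psi$. The $a_j$ have norm one and anticommute with $a(y)$, so applying them increases no $k$-particle density. Three applications of \eqref{comm} thus bound the first term of \eqref{quasi}. The second term is bounded by the Cauchy--Schwarz inequality and \eqref{hardy}.

By \eqref{hole}, the vector $\Psi^0=a_1^*a_2^*a_3^*\Xi=\prod_j(a_j^*a_j)\Psi$ satisfies $\|\Psi-\Psi^0\|\le C\delta$. In particular $\|\Xi\|\to1$. Since $a_j\Xi=0$, the anticommutation relations give $\langle\Xi,\Psi^0_X\rangle=\|\Xi\|^2f_0(X)$. To estimate the rest, let $\mathcal N$ count the electrons in $\Omega$. For $G\in L^2(\Omega^3)$,
\[
 \Big\|\int G(X)\,a^*(x_1,\up)a^*(x_2,\up)a^*(x_3,\dn)\,\Xi\,dX\Big\|^2\le\|G\|^2\,\langle\Xi,(\mathcal N+3)^3\Xi\rangle .
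\]
The last expectation is a positive combination of integrals of $k$-particle densities, $0\le k\le3$. By \eqref{third} it is at most $CN^{3/5}$. By duality,
\[
 \big\|f-\|\Xi\|^2f_0\big\|_{L^2(\Omega^3)}\le C\delta N^{3/10},
\]
and the claim follows from \eqref{small}.

\smallskip
\emph{Step 3: Convergence of the gradient.} By \eqref{vec},
\[
 (H_3-e)f(X)=-\big\langle(U_X+H_{N-3}-E_N+e)\Xi,\Psi_X\big\rangle .
\]
The right side tends to zero uniformly on $\Omega^3$, by \eqref{sup}, \eqref{quasi} and \eqref{small}. Put $J_Z=\frac1{4Z}\sum_{i<j\le3}|x_i-x_j|$, so that $\Delta J_Z$ is the repulsion in $H_3$. Then $\tilde f=e^{-J_Z}f$ solves
\[
 \Delta\tilde f+2\nabla J_Z\cdot\nabla\tilde f+\Big(|\nabla J_Z|^2+e+\sum_{j\le3}\frac1{|x_j|}\Big)\tilde f=o(1)\quad\text{in }L^\infty(\Omega^3),
\]
with uniformly bounded coefficients. By elliptic regularity $\tilde f$ is bounded in $C^{1,1/2}_{\rm loc}(\Omega^3)$. Hence $\tilde f\to f_0$ in $C^1_{\rm loc}(\Omega^3)$.

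The analytic function $\varphi/\varphi_0$ is not constant. So there are $x\in\Omega$ and a unit vector $\tau\in\R^3$ with
\[
 \tau\cdot\nabla_1f_0(x,x,x)=-\varphi_0(x)^3\,\tau\cdot\nabla(\varphi/\varphi_0)(x)\ne0 .
\]
Fix a sufficiently late member of the sequence. Since $f(x,x,x)=0$, we get
\begin{equation}\label{slope}
 \lim_{t\to0}t^{-1}f(x+t\tau,x,x)\ne0 .
\end{equation}
In particular $\Psi_X\not\equiv0$, so $N_\dn\ge1$.

By our assumption, then, $t^{-1}\psi(x+t\tau,x,x,\x')\to0$ for almost all $\x'\in\R^{3N-3}$. For fixed $N$ and $Z$, the norm of $\nabla\psi$ in $L^\infty$ of any unit ball is bounded by a constant times the norm of $\psi$ in $L^2$ of the doubled ball. This follows from the substitution just used, applied to all Coulomb terms; see \cite{HHS}. The difference quotients are therefore dominated by a function in $L^2(d\x')$, and they tend to zero in $L^2(d\x')$. This contradicts \eqref{slope}.
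\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
We move $p$ to the origin. The expansion is obtained by the technique of \cite{F05,F07}: split off an exponential factor, solve explicitly for the discontinuous part of the resulting equation, and use parity to discard terms.

Put $\zeta=\xi+i\eta\in\C^3$, and for $b=0,1,2$ let $\theta_b=2\pi b/3$ and $\xi_b=\operatorname{Re}(e^{-i\theta_b}\zeta)$. The three distances are $\sqrt2\,|\xi_b|$. The function $J=\frac{\sqrt2}4\sum_b|\xi_b|$ has $\Delta J=V$, so $\phi=e^{-J}\psi$ satisfies
\begin{equation}\label{phi}
 \Delta\phi=-2\nabla J\cdot\nabla\phi+(W-|\nabla J|^2)\phi .
\end{equation}
The coefficients are bounded, and hence $\phi\in C^{1,1/2}$. By antisymmetry, the Taylor polynomial of first order of $\phi$ is $P=c\cdot\xi$ for some $c\in\R^3$, which is continuous in $p$.

Since $\Delta(|\xi|\,c\cdot\xi)=4c\cdot\xi/|\xi|$, the function
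\[
 u=-\frac{\sqrt2}8\sum_b\cos\theta_b\,|\xi_b|\,(c\cdot\xi_b)
\]
solves $\Delta u=-2\nabla J\cdot\nabla P$. Thus $\Delta(\phi-u)=O(|\x|^{1/2})$. Lemma~\ref{lem:poisson} provides a harmonic quadratic form $Q$ with
\[
 \phi=P+u+Q+O(|\x|^{5/2}),
\]
and with the corresponding estimate for the gradient. Inserting this in \eqref{phi} gives
\begin{equation}\label{second}
 \begin{gathered}
 \Delta(\phi-u)=g_0+g_1+O(|\x|^{3/2}),\\
 g_0=-2\nabla J\cdot\nabla u-|\nabla J|^2P,\qquad g_1=W(0)P-2\nabla J\cdot\nabla Q .
 \end{gathered}
\end{equation}

Let $g$ be locally bounded and positively homogeneous of degree one on $\R^d$. Denote by $\Pi g$ the harmonic cubic form obtained by projecting $g|_{\mathbb S^{d-1}}$ on the spherical harmonics of degree three. Separation of variables shows that $\Delta v=g$ has a solution
\begin{equation}\label{res}
 v=\frac{\Pi g}{d+4}\,\log|\x|+v_0,
\end{equation}
with $v_0\in C^1$ positively homogeneous of degree three.

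We have $\Pi g_1=0$, because $P$ is linear and $\nabla J\cdot\nabla Q$ is even. The function $g_0$ depends only on $(\xi,\eta)$, and for it we use \eqref{res} with $d=6$. We will show that
\begin{equation}\label{proj}
 \Pi g_0=10\kappa\,c\cdot Y .
\end{equation}
Note that $Y\log|\zeta|=Y\log|\x|+O(|\x|^3)$. Subtract the two solutions \eqref{res} from $\phi-u$ and apply Lemma~\ref{lem:poisson} once more. The result is
\[
 \phi=P+u+Q+\kappa\,(c\cdot Y)\log|\x|+O(|\x|^3).
\]
Multiplication by $e^J$ gives \eqref{exp}, with $\psi_2=JP+u+Q$.

\smallskip
We turn to \eqref{proj}. The equations for $J$ and $u$ imply
\[
 g_0=V(JP+u)-\Delta\big(Ju+\tfrac12J^2P\big).
\]
The last term is the Laplacian of a function homogeneous of degree three, so $\Pi$ annihilates it. The first term equals $c\cdot\operatorname{Re}\mathcal U$, where
\[
 \mathcal U=\sum_{b,b'}\frac{|\xi_b|}{|\xi_{b'}|}\Big(\frac\zeta4-\frac{e^{i\theta_b}\xi_b}8\Big).
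\]
The map $\zeta\mapsto\mathcal U$ commutes with $O(3)$, with complex conjugation, and with multiplication by $e^{2\pi i/3}$. The same then holds for $\Pi\,\mathcal U$.

The $O(3)$-covariant cubic forms are spanned by the products of $\zeta$ or $\bar\zeta$ with $\zeta\cdot\zeta$, $|\zeta|^2$ or $\bar\zeta\cdot\bar\zeta$. Only $(\zeta\cdot\zeta)\bar\zeta$ and $|\zeta|^2\zeta$ have the third symmetry, and their Laplacians are $8\zeta$ and $16\zeta$. Consequently
\[
 \Pi\,\mathcal U=\mu\,\mathcal Y,\qquad \mathcal Y=2(\zeta\cdot\zeta)\bar\zeta-|\zeta|^2\zeta,\qquad\mu\in\R .
\]
One checks that $\operatorname{Re}\mathcal Y=Y$ and $|\mathcal Y|=|\zeta|^3$. Let $\langle\cdot\rangle$ now be the mean over $\mathbb S^5$, and put $A=|\xi|^2$, $B=|\eta|^2$. In $\mu=\langle\bar{\mathcal Y}\cdot\mathcal U\rangle$ the three values of $b$ contribute equally. Hence
\[
 \mu=\frac38\sum_{b'}\Big\langle\frac{|\xi|}{|\xi_{b'}|}\,G\Big\rangle,
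\]
where
\[
 G=\operatorname{Re}\big(\bar{\mathcal Y}\cdot(\xi+2i\eta)\big)=A^2-5AB+2B^2+8AB\,L_2(\cos\gamma).
\]
Here $\gamma$ is the angle between $\xi$ and $\eta$, and $L_2$ is the second Legendre polynomial.

Write $A=\cos^2\alpha$ and $B=\sin^2\alpha$. The distribution of $\alpha\in(0,\pi/2)$ is $\frac{16}\pi AB\,d\alpha$. Thus $\langle A^2\rangle=\langle B^2\rangle=\frac5{16}$ and $\langle AB\rangle=\frac3{16}$, and the term $b'=0$ vanishes. The other two terms are equal, with $|\xi_{b'}|=\frac12|\xi\mp\sqrt3\,\eta|$. By the multipole expansion, the mean of $|\xi|G/|\xi_1|$ at fixed $\alpha$ is
\[
 \begin{cases}
 2\big(A^2-5AB+\frac{34}5B^2\big),&0<\alpha<\pi/6,\\[3pt]
 \frac2{\sqrt3}\cot\alpha\,\big(\frac{23}{15}A^2-5AB+2B^2\big),&\pi/6<\alpha<\pi/2 .
 \end{cases}
\]
The integrals of these expressions against $AB\,d\alpha$ are
\begin{align*}
 \frac1{40}\int_0^{\pi/3}\sin^2t\,(7-29\cos t+32\cos^2t)\,dt&=\frac\pi{16}-\frac{\sqrt3}{10},\\
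 \frac1{\sqrt3}\int_0^{3/4}A\Big(\frac{128}{15}A^2-9A+2\Big)\,dA&=-\frac{3\sqrt3}{320}.
\end{align*}
Their sum is $(4\pi-7\sqrt3)/64$. Multiplying by $\frac34\cdot\frac{16}\pi$ we find $\mu=10\kappa$, which is \eqref{proj}.

\smallskip
Finally let $c\ne0$, and suppose that $\Phi$ violates \eqref{prop}. Near $p$, $\Phi$ is analytic on the connected complement of the collision planes, so it vanishes on no open set there. Choose $\omega\in\R^{3N}$ with $P(\omega)=0$, with $c\cdot Y(\omega)\ne0$, and with no two electrons coinciding. For $\nu\in\R^{3N}$ with $P(\nu)=1$ consider
\[
 F(r,s)=\Phi\big(r(\omega+s\nu)\big),\qquad r>0 .
\]
A distance which vanishes at $p$ is here $r$ times an analytic function of $s$. So $F$ extends analytically to a neighbourhood of $(0,0)$. As $r$, $s$ and $\nu$ vary, the points $r(\omega+s\nu)$ cover an open set. We may therefore fix $\nu$ with $F\not\equiv0$.

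By \eqref{exp} and the intermediate value theorem, for each small $r>0$ there is $s(r)=O(r)$ with $\psi(r(\omega+s(r)\nu))=0$. Using \eqref{exp} again,
\begin{equation}\label{curve}
 s(r)=-\psi_2(\omega)\,r-\kappa\,\big(c\cdot Y(\omega)\big)\,r^2\log r+O(r^2).
\end{equation}
Also $F(r,s(r))=0$. By Puiseux's theorem, the zeros of $F$ near the origin with $r>0$ lie on finitely many graphs of convergent series in a fractional power of $r$. One of these series satisfies \eqref{curve} along a sequence $r\to0$. This is impossible, since the coefficient of $r^2\log r$ is not zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Assume that $\psi\Phi\ge0$; the other sign is covered by replacing $\psi$ with $-\psi$. Let $p$ be a configuration with $x_i=x_j$ at which the potential has no other singularity. We use the coordinates $z=x_i-x_j$ and $y$, where $y$ consists of $(x_i+x_j)/2$ and the other positions, measured from $p$. Put $q=z\cdot z$ and $D=z\cdot\nabla_z$.

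Near $p$ the potential is $1/|z|$ plus an analytic function. By \cite[Theorem 1.4 and Remark 1.6]{F09}, whose proof uses only this property,
\begin{equation}\label{AB}
 \psi=A+|z|B\quad\text{near }p,\qquad A,B\text{ real analytic}.
\end{equation}
The \emph{leading form} of an analytic germ is its first non-zero homogeneous Taylor term.

\begin{lemma}\label{lem:pair}
Suppose that $\psi(p)=0$, and that $\psi\Phi\ge0$ near $p$ for a real analytic germ $\Phi\ne0$. Then $A$ divides $B$ and $\Phi$, and $DA$ lies in the ideal $(A,q)$. The leading form $P$ of $A$ is harmonic, is homogeneous in $z$ alone, and is the leading term of $\psi$.
\end{lemma}

The proof of the lemma is postponed. Every factor of $P$ is homogeneous in $z$, whereas a linear form which depends on $x_i$ but not on $x_j$ is not. So the lemma has the following consequence.
\begin{enumerate}
\item[$(*)$] $\psi$ cannot vanish on a smooth hypersurface through $p$ whose normal has a non-zero $x_i$-component and a zero $x_j$-component.
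\end{enumerate}

(i) Since $N_\up\ge2$, the factor $\Phi_\up$ takes both signs on the connected set where it is analytic. Hence it changes sign across some piece $S$ of an analytic hypersurface. Then $\psi=0$ whenever the electrons of spin up form a configuration in $S$. At a point of $S$, choose $i$ for which the normal has a non-zero $x_i$-component. Place an electron $j$ of spin down at $x_i$, and the remaining ones in general position. This contradicts $(*)$.

(ii) Take $(i,j)=(1,2)$, two electrons of spin up. Then $A=0$ on $\{z=0\}$. Let $S$ be an irreducible component of the complex germ $\{A=0\}$ containing $\{z=0\}$. Let $S'$ be a component of $S\cap\{q=0\}$ containing $\{z=0\}$. By Lemma~\ref{lem:div}, $q$ does not divide $P$. So $S'$ has codimension two and is a component of $\{A=q=0\}$. As $D$ preserves the ideal $(A,q)$, the germ $S'$ is invariant under $z\mapsto tz$ for $t$ near $1$.

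Regard $\Phi$ as a Laurent polynomial in the basic characters of the $3N$-dimensional torus. Since $A$ divides $\Phi$, an irreducible factor $F$ of $\Phi$ vanishes on $S$. Write $F=\sum_me^{im\cdot z}F_m(y)$, with finitely many distinct $m$ in half the dual lattice and with $F_m\not\equiv0$. Then
\begin{equation}\label{ray}
 \sum_me^{it\,m\cdot z}F_m(y)=0\qquad\text{for }(z,y)\in S',\ t\in\C .
\end{equation}
No $F_m$ vanishes identically on $S'$, because $S'\supset\{z=0\}$. Hence two of the exponents agree on $S'$. That is, $k\cdot z=0$ on $S'$ for a primitive vector $k$ of the dual lattice. By dimension, $S'$ is then the germ of $\{z\in\C\sigma\}$, where $\sigma$ is a null vector whose real and imaginary parts span $k^\perp$.

Now $m\cdot\sigma=m'\cdot\sigma$ if and only if $m-m'\in\R k$. So \eqref{ray} says that the $F_m$ sum to zero over each class modulo $\R k$, and hence $F=0$ on the hyperplane $k\cdot z=0$. Being irreducible, $F$ equals $1-e^{ik\cdot z}$ up to a unit. Thus $S$ is the germ of this hyperplane.

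Since $A$ divides $B$, $\psi$ vanishes near $p$ on the real hyperplane $k\cdot(x_1-x_2)=0$. The singularities of the potential have codimension at least two in this hyperplane, so by analyticity $\psi$ vanishes on all of it. At a point of it where only $x_1$ and $x_3$ coincide, this contradicts $(*)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Write the equation as $\Delta\psi=(|z|^{-1}+W)\psi$, with $W$ analytic. A decomposition of the form \eqref{AB} is unique, as one sees on lines through $p$. Therefore
\begin{equation}\label{system}
 \Delta A=B+WA,\qquad q(\Delta B-WB)+4(D+1)B=A .
\end{equation}
The operator $T=q\Delta+4(D+1)$ preserves the total degree of polynomials and is triangular with respect to the degree in $z$. If $g(z,y)$ is harmonic and homogeneous of degree $l$ in $z$, the diagonal part of $T$ multiplies $q^ng$ by $4(2n+1)(n+l+1)$. So $T$ is injective. By \eqref{system}, the leading forms $P$ of $A$ and $Q$ of $B$ thus have the same degree $d\ge1$, with $P=TQ$ and $\Delta P=0$. In particular $P$ is the leading term of $\psi$.

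Let $\omega$ be a real zero of $P$ with $\nabla P(\omega)\ne0$ and $z(\omega)\ne0$. Choose $\nu$ with $\nu\cdot\nabla P(\omega)=1$ such that $F(r,s)=\Phi(r(\omega+s\nu))$ is not identically zero. By the implicit function theorem, the equations
\[
 r^{-d}\big(A\pm r\,|z(\omega+s\nu)|\,B\big)=0,
\]
with $A$ and $B$ evaluated at $r(\omega+s\nu)$, define analytic curves $s=s_\pm(r)$ through the origin. For small $(r,s)$ with $r\neq0$, $\psi$ vanishes exactly on $s=s_+(r)$ if $r>0$, and exactly on $s=s_-(r)$ if $r<0$. It changes sign across these curves.

The sign condition for $r>0$ shows that $s-s_+(r)$ divides $F$ to an odd power. So $F$ changes sign across $s=s_+(r)$ for small $r<0$ as well, and $\psi$ must vanish there. Hence $s_+=s_-$. It follows that $A$, $B$ and $\Phi$ all vanish on an analytic curve through $p$ with tangent $\omega$.

Let $G$ be a germ vanishing on all the curves so obtained. Its leading form vanishes at every admissible $\omega$, and these are dense in $\{P=0,\ \nabla P\ne0\}$. By Lemma~\ref{lem:div} the leading form is divisible by $P$. Subtracting a multiple of $A$ therefore raises the order of $G$, and the difference still vanishes on the curves. (This division procedure is used for harmonic functions in \cite{LM}.) Iterating, and using Krull's intersection theorem, we find that $A$ divides $G$.

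In particular $A$ divides $\Phi$, and $B=bA$ with $b(p)\ne0$. The second equation of \eqref{system} now gives $DA\in(A,q)$. Its leading part reads $4b(p)(D+1)P=P$, so $P$ is homogeneous in $z$.
\end{proof}

\appendix
\section{Two auxiliary lemmas}

Both statements are known; for the first see \cite{Be,CF}, and for the second see \cite{LM} and the references there. The proofs are short, and we recall them.

\begin{lemma}\label{lem:poisson}
Let $n\ge3$, and let $\beta>0$ not be an integer. If $v$ is $C^1$ near $0\in\R^n$ and $|\Delta v|\le C|x|^\beta$, then there is a harmonic polynomial $h$ of degree less than $\beta+2$ with
\[
 |v-h|+|x|\,|\nabla(v-h)|=O(|x|^{\beta+2}).
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the fundamental solution, and let $\Gamma_m(x,y)$ be the Taylor polynomial of $\Gamma(x-y)$ in $x$, of degree $m=\lfloor\beta\rfloor+2$. Put $R(x)=\int(\Gamma(x-y)-\Gamma_m(x,y))\Delta v(y)\,dy$, the integral being over a small ball. For $|y|>2|x|$ the kernel is $O(|x|^{m+1}|y|^{1-n-m})$. For $|y|\le2|x|$ its terms are estimated separately. This gives $R=O(|x|^{\beta+2})$, and likewise $\nabla R=O(|x|^{\beta+1})$. The function $v-R$ is harmonic, and we take for $h$ its Taylor polynomial of degree $m$.
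\end{proof}

\begin{lemma}\label{lem:div}
Let $P\ne0$ be a real homogeneous harmonic polynomial. Then every non-constant real factor of $P$ changes sign, and $P$ divides every polynomial which vanishes on the real set $\{P=0,\ \nabla P\ne0\}$.
\end{lemma}

\begin{proof}
If $P=FR$ with $F$ non-constant, then $\int FR^2=\int PR=0$ on the unit sphere. So $F$ changes sign, and in particular $P$ has no repeated factor. An irreducible $F$ which changes sign divides every polynomial vanishing on its real zeros \cite[Theorem 4.5.1]{BoCR}. If $G$ vanishes on the stated set, each irreducible factor $F$ of $P$ thus divides $G\,\partial_jP$ for all $j$. It does not divide all the $\partial_jP$, so it divides $G$.
\end{proof}

\end{document}
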